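\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A Short Proof that Near-Triangulations have\\ Disjoint Total Dominating Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Francis, Illickan, Jose and Rajendraprasad proved that the vertices of a near-triangulation can be two-colored so that all vertices of degree at least three, and any two prescribed vertices of degree two, have neighbors of both colors. This settled a conjecture of Goddard and Henning. We give a short proof of their theorem from a dimension count and Tutte's $1$-factor theorem, without the four color theorem. The proof also shows that every connected planar graph of minimum degree at least three has two disjoint sets, each of which totally dominates all vertices except possibly one prescribed vertex.
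\end{abstract}

\section{Introduction}

Graphs in this note are finite and simple; we say \emph{multigraph} when parallel edges are allowed. A plane graph is a \emph{near-triangulation} if each of its bounded faces is bounded by a triangle. It need not be $2$-connected, or even connected. Our purpose is to give a short proof of the following result.

\begin{theorem}[Francis, Illickan, Jose and Rajendraprasad \cite{fijr}]\label{thm:main}
Let $G$ be a near-triangulation, and let $W$ consist of the vertices of degree three or more together with at most two vertices of degree two. Then $V(G)$ can be split into two parts so that every vertex of $W$ has a neighbor in both parts.
\end{theorem}

A set of vertices is \emph{total dominating} if every vertex of the graph has a neighbor in it. The \emph{total domatic number} $d_t(G)$ is the largest size of a family of pairwise disjoint total dominating sets of $G$. Taking $W=V(G)$ gives the best known case of the theorem.

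\begin{corollary}[\cite{fijr}]\label{cor:gh}
Every near-triangulation $G$ of minimum degree at least three has $d_t(G)\ge 2$. In particular, this holds for every planar triangulation on four or more vertices.
\end{corollary}

The statement for triangulations was conjectured by Goddard and Henning \cite{god}. It was first verified for special classes, such as Hamiltonian triangulations (Nagy \cite{nag}); an account of these partial results is given in \cite{fijr}. The only proof of Theorem~\ref{thm:main} that we know of is the original one. It removes bridges, cut vertices and several boundary configurations from a minimal counterexample, and builds an independent set of low-degree vertices in three rounds. It then takes a constrained maximum cut of an auxiliary graph, applies the four color theorem to both sides, merges colors, and repairs the result. Its authors point out that the four color theorem can be avoided for triangulations, but they use it to handle the two vertices of degree two.

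Our proof rests on the fact that, apart from a single vertex, the triangular faces are not needed.

\begin{theorem}\label{thm:planar}
Let $G$ be a connected planar graph and let $W$ be a proper subset of $V(G)$. Suppose that all vertices of $W$ have degree three or more, except for at most two of degree two. Then $V(G)$ can be split into two parts so that every vertex of $W$ has a neighbor in both parts.
\end{theorem}

A dimension count, valid in every connected graph, reduces Theorem~\ref{thm:planar} to the case where $W$ is independent. That case is a classical fact about planar hypergraphs. Theorem~\ref{thm:main} then follows by changing the color of one vertex. The only substantial result used without proof is Tutte's theorem \cite{tutte}: \emph{a multigraph with no perfect matching has a vertex set $X$ whose deletion leaves more than $|X|$ components of odd order.}

Several ingredients come from earlier work. Coloring by the signs of a solution to a homogeneous linear system is the idea behind Seymour's theorem \cite{sey} that a minimal non-two-colorable hypergraph has at least as many edges as vertices; see also the discussion of balanced linear autarkies in \cite{kz}. The independent case (Lemma~\ref{lem:independent}) says that a planar hypergraph whose edges have size at least three, except for at most two of size two, is two-colorable. This is known, and is usually attributed to Burstein and Kostochka; it is quoted, for instance, in \cite{hic}. We include a proof, which combines the cubic case of a matching theorem of Plesn\'{\i}k \cite{ples} with a duality argument that \cite{fijr} credits to Barnette. In the last step, the edge deletion is Observation~6 of \cite{fijr}, and the recoloring is a one-vertex version of their Key Observation. What we believe to be new is the reduction to independent sets (Lemma~\ref{lem:reduction}), and with it Theorem~\ref{thm:planar}.

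\subsection*{Terminology and notation}

We write $N(v)$ for the set of neighbors of $v$ and $d(v)$ for its size. A \emph{$k$-vertex} has degree $k$, and a \emph{$k^+$-vertex} has degree $k$ or more. A \emph{two-coloring} of $G$ is any map $V(G)\to\{-1,+1\}$. It \emph{satisfies} a vertex $v$ if both colors occur in $N(v)$, and it satisfies a set if it satisfies each member. A set is \emph{satisfiable} if some two-coloring satisfies it. A set is \emph{admissible} if it consists of $3^+$-vertices and at most two $2$-vertices. Subsets of admissible sets are admissible.

A \emph{boundary edge} of a plane graph is an edge incident with the outer face. A \emph{triangulated disk} is a $2$-connected near-triangulation. In a triangulated disk, the neighbors of a vertex on the boundary cycle, taken in rotational order, form a path between its two neighbors on that cycle. Each bounded face of a near-triangulation $G$ has its bounding triangle in a single block. Consequently the components of $G$ are near-triangulations, and each $2$-connected block is a triangulated disk whose boundary edges are boundary edges of $G$. An \emph{end-block} is a block containing at most one cut vertex.

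\section{Proof of Theorem~\ref{thm:main}}

In the language of colorings, Theorem~\ref{thm:main} takes the following form.

\begin{theorem}\label{thm:coloring}
In a near-triangulation, every admissible set is satisfiable.
\end{theorem}

We begin with the main step, which does not use planarity.

\begin{lemma}[Key Lemma]\label{lem:reduction}
Let $G$ be a connected graph and let $W$ be a proper subset of $V(G)$. If every independent subset of $W$ is satisfiable, then $W$ is satisfiable.
\end{lemma}

\begin{proof}
By induction on $|W|$, we may assume that every proper subset of $W$ is satisfiable. We may also assume that $W$ is not independent. Let $C$ be the vertex set of a component of $G[W]$ with at least two vertices, and let $f$ be a two-coloring that satisfies $W\setminus C$.

Consider the functions $x\colon V(G)\to\mathbb{R}$ that agree outside $C$ with $tf$ for some real number $t$. Since $C\ne V(G)$, they form a vector space of dimension $|C|+1$. Hence some nonzero $x$ in this space solves the $|C|$ equations
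\[
\sum_{u\in N(v)}x(u)=0 \qquad (v\in C).
\]
For every $v\in W$, the function $x$ either vanishes on $N(v)$ or takes both a positive and a negative value there. For $v\in C$ this follows from the equations. For $v\in W\setminus C$ it holds because $v$ has no neighbor in $C$, so that $x=tf$ on $N(v)$.

Let $Z$ be the set of those $v\in W$ for which $x$ vanishes on $N(v)$. We claim that some vertex of $C$ is not in $Z$. If $t=0$, then $x$ is nonzero at a vertex of $C$, and this vertex has a neighbor in $C$. If $t\neq0$, then $x$ is nonzero everywhere outside $C$, and some vertex of $C$ has a neighbor outside $C$ because $G$ is connected.

Thus $Z$ is a proper subset of $W$, and some two-coloring $g$ satisfies it. Color each vertex $u$ with the sign of $x(u)$ if $x(u)\ne0$, and with $g(u)$ otherwise. The vertices of $W\setminus Z$ see both signs of $x$, and the vertices of $Z$ see the same colors as under $g$. So $W$ is satisfied.
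\end{proof}

Next we deal with independent sets.

\begin{observation}\label{obs:faces}
Let $T$ be a connected loopless plane multigraph with every face bounded by a triangle, and let $P$ be a set of at most two edges. Then $T$ has a two-coloring in which no face and no edge of $P$ is monochromatic.
\end{observation}

\begin{proof}
The dual $D$ of $T$ is connected, cubic and bridgeless. We identify its edges with those of $T$. Suppose that $D-P$ has no perfect matching. By Tutte's theorem, and since $D$ has even order, there is a set $X$ such that $D-P-X$ has at least $|X|+2$ odd components. The number of edges of $D$ leaving such a component is odd and is not one, so it is at least three. Each of these edges ends in $X$ or belongs to $P$. Hence $3(|X|+2)\le 3|X|+2|P|$, which is false.

So $D$ has a perfect matching $M$ disjoint from $P$. The faces of $T$ inside any cycle of $T-M$ are paired up by $M$, and a cycle that encloses an even number of triangular faces has even length. Therefore $T-M$ is bipartite. It contains $P$ and two edges of every face, so its bipartition is the required coloring.
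\end{proof}

\begin{lemma}\label{lem:independent}
In a planar graph, every independent admissible set is satisfiable.
\end{lemma}

\begin{proof}
Let $W\neq\emptyset$ be such a set, and fix a plane drawing. Keep $\min\{d(v),3\}$ edges at each $v\in W$ and delete all other edges. Replace each $v\in W$ by a triangle or an edge on its three or two remaining neighbors, drawn alongside the edges at $v$. This gives a loopless plane multigraph in which each new triangle bounds a face. Add edges to make it connected. Then put a new vertex in each face that is not bounded by a triangle, and join it to every corner of that face.

Apply Observation~\ref{obs:faces} to the result, with $P$ the set of edges that replaced $2$-vertices, and color $W$ arbitrarily. For each $v\in W$, the triangle or edge that replaced $v$ has its vertices in $N(v)$ and is not monochromatic.
\end{proof}

Lemmas~\ref{lem:reduction} and~\ref{lem:independent} together prove Theorem~\ref{thm:planar}. It remains to satisfy the last vertex.

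\begin{proof}[Proof of Theorem~\ref{thm:coloring}]
Let $G$ be a smallest near-triangulation, counting vertices and edges, that has an unsatisfiable admissible set $W$. Then $G$ is connected, so $W=V(G)$ by Theorem~\ref{thm:planar}. Thus $G$ has minimum degree at least two and has at most two $2$-vertices. No boundary edge joins two $4^+$-vertices, since deleting it would leave a smaller near-triangulation in which $W$ is still admissible and unsatisfiable.

By the minimum degree, every end-block of $G$ is a triangulated disk. If all of them were triangles, then $G$ would have at least three $2$-vertices. So some end-block $B$ is not a triangle. On the boundary cycle of $B$, choose an edge $ub$ neither end of which is a cut vertex of $G$, with $d(u)\le d(b)$. Then $d(u)\le3$. Also $d(b)\ge3$, since two adjacent $2$-vertices would force $B$ to be a triangle. Let $h$ be the third vertex of the bounded face on $ub$. The neighbors of $b$ form a path $u,h,z,\dots$, and the neighbors of $u$ form a path $b,h$ or $b,h,a$.

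By Theorem~\ref{thm:planar}, some two-coloring satisfies $V(G)\setminus\{b\}$. It does not satisfy $b$, so $u$, $h$ and $z$ have the same color. Change the color of $u$. This affects only the neighbors of $u$, and all of them are now satisfied: $h$ is adjacent to $u$ and $z$, while $b$ and (if it exists) $a$ are adjacent to $u$ and $h$. Hence $V(G)$ is satisfiable, a contradiction.
\end{proof}

This proves Theorem~\ref{thm:main}, the two parts being the color classes.

\begin{remark}
The limit of two $2$-vertices cannot be raised, as the triangle shows. In Theorem~\ref{thm:planar} it enters only through the inequality $2|P|<6$ in Observation~\ref{obs:faces}.
\end{remark}

\section{Concluding Remarks}

Like the original proof, ours gives a polynomial-time algorithm. Lemma~\ref{lem:independent} needs one perfect matching computation. In Lemma~\ref{lem:reduction}, first look for a nonzero solution with $t=0$. If there is one, then $f$ is not needed and only the recursive call for $Z$ is made. Otherwise $t\ne0$, so $Z$ is a proper subset of $C$, and the two calls are made on the disjoint sets $W\setminus C$ and $Z$. Hence there are at most $2|W|+1$ calls in all.

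The following conjecture would extend Corollary~\ref{cor:gh} to all planar graphs.

\begin{conjecture}[{\cite[Conjecture 2]{fijr}}]\label{conj:planar}
Every planar graph $G$ of minimum degree at least three has $d_t(G)\ge2$.
\end{conjecture}

We do not settle it, but Theorem~\ref{thm:planar} proves it up to one vertex in each component, and that vertex can be chosen freely. The final recoloring removes the exception whenever the component has an edge $ub$ such that every vertex of $N(u)\setminus\{b\}$ shares with $b$ a neighbor other than $u$. In a connected counterexample, the open neighborhoods would form a minimal non-two-colorable hypergraph with equally many edges and vertices. Seymour \cite{sey} described such hypergraphs in terms of digraphs with no even directed cycle, and that description may be a useful starting point for Conjecture~\ref{conj:planar}.

\end{document}
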